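\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Metric Type and Dimension of Strongly Shortcut Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the strong shortcut property by a quadratic inequality and deduce that it implies nontrivial metric type at large scales. It follows that Thompson's group $F$, which has quadratic Dehn function, is not a subgroup of any strongly shortcut group.

We then show that several stronger properties fail, even under bounded geometry. We construct a $2$-dimensional $\CAT(0)$ complex of bounded geometry and almost quadratic growth that has infinite asymptotic Assouad--Nagata dimension and no nontrivial Markov type. We also construct a strongly shortcut graph of bounded degree containing an isometrically embedded expander, and we prove that no asymptotically $\CAT(0)$ space of bounded geometry contains an expander, even weakly.
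\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geometric group theory has many notions of nonpositive curvature, and a basic problem is to find out what they have in common. Hoda \cite{H22,H24} isolated one common feature. A graph is \emph{strongly shortcut} if, for some $\xi<1$, every sufficiently long cycle has a pair of antipodal points whose distance is less than $\xi$ times half its length. He extended this notion to rough geodesic spaces, showed that it amounts to the absence of isometric circles in asymptotic cones, and deduced that it holds for the asymptotically $\CAT(0)$ spaces of Kar \cite{Kar}. A group is strongly shortcut exactly when one of its locally finite Cayley graphs is.

The principal known consequences for groups are finite presentability, a polynomial Dehn function, and linear isodiametric and filling length functions. All of these already follow from simple connectivity of the asymptotic cones. The familiar nonpositively curved spaces have strong metric properties of a different kind. For instance, hyperbolic groups, Euclidean buildings and homogeneous Hadamard manifolds have finite Assouad--Nagata dimension \cite{LS}, and hence Markov type $2$ \cite{DLP}. In this paper we ask which properties of this kind follow from the strong shortcut condition, or even from the $\CAT(0)$ condition, in the presence of bounded geometry. Definitions are recalled in Section~\ref{sec:defs}.

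Our first result is a new characterization of the strong shortcut property. Its last assertion says that $Y$ has nontrivial metric type in the sense of Bourgain, Milman and Wolfson \cite{BMW}. A linear precursor is the theorem of James and Sch\"affer relating superreflexivity to the girth of spheres \cite{JS}.

\begin{mainthm}[Section~\ref{sec:type}]\label{A}
Let $Y$ be a maximal $1$-separated subset of a rough geodesic space $X$. Then $X$ is strongly shortcut if and only if there are $k\ge2$ and $\theta<1$ such that every family $(x_i)_{i\in\Z/2k}$ in $Y$ satisfies
\begin{equation}\label{polygon}
\sum_i d(x_i,x_{i+k})^2\le\theta k^2\sum_i d(x_i,x_{i+1})^2 .
\end{equation}
In this case there is a $\beta\in(0,1)$ such that, for all $n$ and all $f\colon(\Z/2)^n\to Y$,
\begin{equation}\label{cube}
\E\,d\bigl(f(u),f(u+\one)\bigr)^2\le kn^{\beta}\sum_{i=1}^n\E\,d\bigl(f(u),f(u+e_i)\bigr)^2,
\end{equation}
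where $u$ is uniformly distributed and $\one=e_1+\dots+e_n$.
\end{mainthm}

Cashen, Hoda and Woodhouse \cite{CHW} and Hoda and Riley \cite{HR} found particular Cayley graphs that have simply connected asymptotic cones and are not strongly shortcut. Theorem~\ref{A} gives an obstruction that is independent of the generating set and persists in every overgroup, however distorted the embedding. A map is \emph{regular} if it is Lipschitz and its fibres have bounded cardinality. Inclusions of finitely generated groups are regular, as are coarse embeddings of such groups.

\begin{mainthm}[Section~\ref{sec:groups}]\label{B}
Suppose that a finitely generated group $H$ contains either
\begin{enumerate}
\item for every $n$, the direct product of $n$ conjugates of a fixed finitely generated subgroup of exponential growth; or
\item a wreath product $A\wr B$, with $A$ nontrivial and $B$ finitely generated and not virtually cyclic.
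\end{enumerate}
Then $H$ has no regular map to a strongly shortcut graph of bounded degree. In particular, no strongly shortcut group contains $F_2\wr\Z$, $(\Z/2)\wr\Z^2$ or Thompson's group $F$.
\end{mainthm}

The group $F$ has quadratic Dehn function \cite{Guba} and so has simply connected asymptotic cones \cite{Pap96}. Thus neither condition suffices for a group to embed in a strongly shortcut group.

The next theorem is our main construction. It shows that metric type cannot be improved to Markov type in Theorem~\ref{A}, even for $\CAT(0)$ spaces of bounded geometry.

\begin{mainthm}[Section~\ref{sec:doubling}]\label{C}
There is a proper, piecewise Euclidean, $2$-dimensional $\CAT(0)$ complex $X$ with the following properties.
\begin{enumerate}
\item There is a constant $C$ such that every $1$-separated subset of every ball of radius $r\ge2$ has at most $Cr^2\log^2r$ points.
\item Some $1$-separated subset of $X$ has Markov type $p$ for no $p>1$.
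\item The asymptotic Assouad--Nagata dimension of $X$ is infinite.
\end{enumerate}
\end{mainthm}

By (1) and a theorem of Papasoglu \cite{Pap23}, the asymptotic dimension of $X$ is finite. By (3), $X$ does not embed quasi-isometrically in a finite product of trees, hyperbolic groups, Euclidean buildings and symmetric spaces of noncompact type. The dimension of $X$ is optimal, since trees have Assouad--Nagata dimension at most one.

The closest earlier examples are Kondo's $\CAT(0)$ cones over expanders \cite{Kondo} and the proper complexes that Fukaya and Matsuka derived from them (see the discussion in \cite{BCGO}). Kondo's cones have arbitrarily large links, and so they do not have uniformly bounded geometry. In the positive direction, the Assouad--Nagata dimension is finite for planar geodesic spaces and $3$-dimensional Hadamard manifolds \cite{JL} and for $2$-dimensional systolic complexes \cite{BCGO}. Durham, Minsky and Sisto construct $\mathcal Z$-compactifications for asymptotically $\CAT(0)$ spaces that have bounded geometry and finite Assouad--Nagata dimension \cite{DMS}. Theorem~\ref{C} shows that their last hypothesis does not follow from the others.

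Finally, expanders separate the two classes of spaces compared in \cite{H24}.

\begin{mainthm}[Section~\ref{sec:expanders}]\label{D}
\leavevmode
\begin{enumerate}
\item There is a strongly shortcut graph of bounded degree in which an expander embeds isometrically. In particular, this graph does not embed coarsely in a Hilbert space.
\item No expander embeds weakly in an asymptotically $\CAT(0)$ rough geodesic space of bounded geometry.
\end{enumerate}
\end{mainthm}

The spaces of Theorems~\ref{C} and~\ref{D}(1) are not cocompact. We do not decide whether a $\CAT(0)$ group can have infinite Assouad--Nagata dimension, or whether a strongly shortcut group can contain an expander.

\subsection{Structure of the paper}
Section~\ref{sec:defs} collects definitions and the results we quote. Sections~\ref{sec:type} and~\ref{sec:groups} treat metric type and its application to subgroups. Section~\ref{sec:doubling} proves the Sparse Doubling Lemma and uses it to build the complex of Theorem~\ref{C}. Section~\ref{sec:expanders} concerns expanders. The last two sections can be read independently of Sections~\ref{sec:type} and~\ref{sec:groups}.

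\section{Basic notions and definitions}\label{sec:defs}

A metric space is \emph{rough geodesic} if, for some $R\ge0$, any two points $x,y$ are joined by a $(1,R)$-quasi-geodesic defined on $[0,d(x,y)]$. It has \emph{bounded geometry} if there is an $s>0$ such that, for each $r$, the $s$-separated subsets of $r$-balls have bounded cardinality. It is \emph{asymptotically $\CAT(0)$} if all of its asymptotic cones are $\CAT(0)$.

Let $S_n^0$ be the vertex set of the cycle graph of length $n$. A space \emph{approximates $n$-gons} if, for all $n$ and $K>1$, it contains $K$-bilipschitz copies of the rescaled space $\lambda S_n^0$ for arbitrarily large $\lambda$.

\begin{thm}[Hoda \cite{H22,H24}]\label{hoda}
A rough geodesic space is strongly shortcut if and only if it does not approximate $n$-gons. The latter property of metric spaces is invariant under rough isometries. For graphs it agrees with the definition in the introduction, and it holds for $1$-skeletons of finite dimensional $\CAT(0)$ cube complexes.
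\end{thm}

A cycle $\gamma\colon S\to\Gamma$ of length $L$ in a graph is \emph{$\xi$-almost isometric} if it sends antipodal points to points at distance at least $\xi L/2$. The triangle inequality then gives
\begin{equation}\label{almost}
d\bigl(\gamma(p),\gamma(q)\bigr)\ge d_S(p,q)-(1-\xi)L/2\qquad\text{for all }p,q\in S.
\end{equation}

A space has \emph{finite Assouad--Nagata dimension} if there are $n$ and $c$ such that, for every $s>0$, it has a cover by sets of diameter at most $cs$ in which each $s$-ball meets at most $n+1$ members. For the \emph{asymptotic} version this is required only for large $s$. If the asymptotic version holds for $X$, then the full version holds for each $1$-separated subset of $X$.

A space $Y$ has \emph{Markov type $p$} \cite{Ball} if there is an $M$ such that
\[ \E\,d\bigl(f(Z_0),f(Z_n)\bigr)^p\le M^pn\,\E\,d\bigl(f(Z_0),f(Z_1)\bigr)^p \]
for every $n$, every stationary reversible Markov chain $(Z_i)$ on a finite set, and every map $f$ from this set to $Y$.

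\begin{thm}[Ding, Lee and Peres {\cite[Theorem~1.6]{DLP}}]\label{dlp}
A metric space of finite Assouad--Nagata dimension has Markov type $2$.
\end{thm}

We use two standard facts about a complete $\CAT(0)$ space $X$. A closed, connected, locally convex subset $C\subset X$ is convex \cite[II.4.14]{BH}. For such a $C$, the \emph{double} $X\cup_CX$ is $\CAT(0)$, and both copies of $X$ embed isometrically in it \cite[II.11.1]{BH}.

An \emph{expander} is a sequence of finite graphs of bounded degree, with vertex sets $V_k$ satisfying $|V_k|\to\infty$, for which there is a $C_0$ such that
\begin{equation}\label{cheeger}
\min_{c\in\R}\sum_{v\in V_k}|f(v)-c|\le C_0\sum_{\text{edges }uv}|f(u)-f(v)|
\end{equation}
for all $k$ and all $f\colon V_k\to\R$. It \emph{embeds weakly} in $X$ if there are uniformly Lipschitz maps $f_k\colon V_k\to X$ such that $\sup_x|f_k^{-1}(B(x,r))|/|V_k|\to0$ for each $r$.

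\section{The polygon inequality}\label{sec:type}

In this section we prove Theorem~\ref{A}. Since $Y$ is roughly isometric to $X$, it follows from Theorem~\ref{hoda} and the next two lemmas.

\begin{lem}
A $1$-separated metric space $Y$ fails to approximate $n$-gons if and only if it satisfies \eqref{polygon} for some $k\ge2$ and $\theta<1$.
\end{lem}

\begin{proof}
If \eqref{polygon} holds, then every $K$-bilipschitz copy of $\lambda S_{2k}^0$ in $Y$ has $\theta K^4\ge1$. So $Y$ does not approximate $n$-gons.

Conversely, suppose that for some $n$, $K>1$ and $\lambda_0$ there is no $K$-bilipschitz copy of $\lambda S_n^0$ in $Y$ with $\lambda\ge\lambda_0$. Choose an integer $m\ge\max\{2,\lambda_0\}$ and put $k=nm$. Every pseudometric $\delta$ on $\Z/2k$ satisfies
\begin{equation}\label{cs}
\delta(i,i+k)^2\le\Bigl(\sum_{l=i}^{i+k-1}\delta(l,l+1)\Bigr)^2\le k\sum_{l=i}^{i+k-1}\delta(l,l+1)^2 .
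\end{equation}
Summing over $i$ gives \eqref{polygon} with $\theta=1$.

If no $\theta<1$ works, then there is a sequence of nonconstant families for which the ratio of the two sides, with $\theta=1$, tends to $1$. Divide the distances in the $j$th family by its longest side $\mu_j\ge1$. A subsequence converges to a pseudometric $\delta$ with longest side $1$ for which every inequality in \eqref{cs} is an equality. Thus all sides have length $1$ and $\delta(i,i+k)=k$ for all $i$, so $\delta$ is the metric of $S_{2k}^0$. For a suitably large $j$, the points indexed by multiples of $2m$ therefore form a $K$-bilipschitz copy of $2m\mu_jS_n^0$. This is a contradiction.
\end{proof}

The tensorization in the next proof is that of \cite{BMW}.

\begin{lem}
Inequality \eqref{polygon} implies \eqref{cube} for some $\beta\in(0,1)$.
\end{lem}

\begin{proof}
Let $T_n\le n$ be the least constant that can replace $kn^\beta$ in \eqref{cube}. Adding a dummy coordinate shows that $T_n$ is nondecreasing.

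Given $f\colon(\Z/2)^k\to Y$ and $u$, put $x_l=f(u+e_1+\dots+e_l)$, where the indices of the $e_i$ are read modulo $k$. This family is $2k$-periodic, and shifting the index by $k$ adds $\one$ to the argument of $f$. Averaging \eqref{polygon} over $u$ gives $T_k\le\theta k$.

Next, divide $ab$ coordinates into $a$ blocks of size $b$, with indicator vectors $\one_1,\dots,\one_a$. Apply the inequality for $T_a$ to $v\mapsto f(u+\sum_jv_j\one_j)$ and average over $u$. Then apply the inequality for $T_b$ within each block. This gives $T_{ab}\le T_aT_b$.

After increasing $\theta$ we may write $\theta k=k^\beta$ with $0<\beta<1$. Then $T_n\le(\theta k)^{\lceil\log_kn\rceil}\le kn^\beta$.
\end{proof}

\section{Subgroups of strongly shortcut groups}\label{sec:groups}

In this section we prove Theorem~\ref{B}. Cubes have been used to study the embeddings of $F$ \cite{AGS} and of lamplighter spaces \cite{GRR}. A regular map may distort any given cube badly. We will see that it cannot do so to a random cube, because a ball in the target has too few points.

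\begin{lem}\label{entropy}
Suppose that a finitely generated group $H$ has a regular map $\varphi$ to a strongly shortcut graph of bounded degree. Then there are $C$ and $\alpha<1$ with the following property. Let $A_1,\dots,A_n$ be nonempty subsets of the ball of radius $r\ge1$ about $1\in H$. If elements of distinct $A_i$ commute and the product map $A_1\times\dots\times A_n\to H$ is injective, then
\[ \sum_{i=1}^n\log|A_i|\le Cn^\alpha r . \]
\end{lem}

\begin{proof}
We may assume that $\varphi$ maps to vertices, is $K$-Lipschitz and has fibres of size at most $M$. Choose $q$ so that $D$-balls in the graph have at most $q^D$ vertices. Let $k$ and $\beta$ be given by Theorem~\ref{A} for the vertex set, and put $\alpha=(1+\beta)/2$.

Choose $a_{i,0},a_{i,1}\in A_i$ uniformly and independently, and set
\[ f(u)=\varphi(a_{1,u_1}\cdots a_{n,u_n}). \]
Changing $u_i$ multiplies the product on the right by an element of length at most $2r$. So \eqref{cube} gives $\E\,d(f(u),f(u+\one))^2\le4kK^2r^2n^{2\alpha}$, where we now also average over the $a_{i,j}$. Hence, with probability at least $1/2$, this distance is at most $D=\sqrt{8k}\,Kn^\alpha r$.

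For each $u$, the products belonging to $u$ and $u+\one$ are independent and uniformly distributed on a set of $\prod_i|A_i|$ elements. Their images lie within distance $D$ with probability at most $Mq^D/\prod_i|A_i|$. Thus $\prod_i|A_i|\le2Mq^D$, and we take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that a regular map exists, and let $C$ and $\alpha$ be as in Lemma~\ref{entropy}.

(1) Let $A$ be the subgroup. Its $\rho$-ball $B_A(\rho)$ has at least $e^{h\rho}$ elements for some $h>0$, and its generators have length at most $c$ in $H$. Take $A_i=g_iB_A(\rho)g_i^{-1}$, where the $g_iAg_i^{-1}$ generate their direct product. The lemma gives
\[ nh\rho\le Cn^\alpha\bigl(c\rho+2\max_i|g_i|\bigr). \]
Letting $\rho\to\infty$ yields $nh\le Ccn^\alpha$, which is false for large $n$.

(2) Fix $a\in A\setminus\{1\}$, and let $c$ bound the lengths in $H$ of $a$ and of the generators of $B$. Groups of linear growth are virtually cyclic \cite{WD}. So, given $n$, there is a $\rho\ge1$ such that the $\rho$-ball $E$ of $B$ has $|E|\ge6n\rho$. Along a geodesic ray, choose $b_1,\dots,b_n\in B$ of length at most $3n\rho$ such that the sets $b_iE$ are disjoint.

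Let $A_i$ consist of the $2^{|E|}$ configurations with values in $\{1,a\}$ and support in $b_iE$. By walking to $b_i$, around a spanning tree of $b_iE$ and back, we see that each has length at most $c(6n\rho+3|E|)\le4c|E|$. The lemma gives $n\log2\le4Ccn^\alpha$, which is again false for large $n$.

The group $F_2\wr\Z$ satisfies (1) and $(\Z/2)\wr\Z^2$ satisfies (2). The elements of $F$ supported in $[1/2,3/4]$ form a copy of $F$, which has exponential growth \cite[Section~4]{CFP}. The translates of this interval under powers of the standard generator $x_0$ have disjoint interiors. So $F$ satisfies (1).
\end{proof}

\section{The Sparse Doubling Lemma}\label{sec:doubling}

In this section we prove Theorem~\ref{C}. We will produce spaces that look, from far away, like cones over highly branched graphs of large girth. In an actual cone all of the branching meets at the apex. We instead begin with a cone over a circle and add the branching in stages, by doubling along convex sets that contain larger and larger balls.

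\subsection{Complexes with a conical end}

A \emph{truncated sector} of angle $\vartheta\in(0,\pi)$ is the closed unbounded part of a Euclidean sector of angle $\vartheta$ cut off by a segment, called the \emph{base}, that joins the two sides and misses the apex.

\begin{defn}
A finite connected simplicial metric graph $\Lambda$ is \emph{admissible} if its vertices have degree $2$ or $3$, its edges have length at most $1$, and its girth is at least $10$.

Let $X$ be a $\CAT(0)$ complex made of finitely many convex Euclidean polygons, which may be unbounded. We say that $X$ has \emph{end} $\Lambda$ if it is obtained as follows. Take a truncated sector $S_e$ of angle $|e|$ for each edge $e$ of $\Lambda$, and a ray $\ell_v\colon[0,\infty)\to X$ for each vertex $v$. Glue the two sides of $S_{uv}$ isometrically to $\ell_u$ and $\ell_v$. Then attach the result to a compact complex $K$ along the bases.
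\end{defn}

Near $\ell_v(t)$, for $t>0$, the space $X$ consists of two or three half-planes glued along a line. Any two of these form a convex plane. In particular, $\ell_v$ is a local geodesic and hence a geodesic.

\begin{lem}\label{dist}
Let $X$ have end $\Lambda$. For all sufficiently large $t$ and all vertices $u,v$,
\[ \tfrac t2\min\{d_\Lambda(u,v),1\}\le d\bigl(\ell_u(t),\ell_v(t)\bigr)\le2t\,d_\Lambda(u,v). \]
Consequently, for $u\ne v$ and any $\rho$, the $\rho$-neighbourhoods of $\ell_u$ and $\ell_v$ have bounded intersection.
\end{lem}

\begin{proof}
For an edge $e=uv$, the chord of $S_e$ from $\ell_u(t)$ to $\ell_v(t)$ has length at most $t|e|+O(1)$. This gives the upper bound.

Fix $o\in K$, and let $a_e$ be the missing apex of $S_e$. The polar angles about the points $a_e$ define a continuous map $X\setminus K\to\Lambda$ that sends $\ell_v$ to $v$. At $x\in S_e$ its derivative has norm $1/|x-a_e|$, and $|x-a_e|\ge d(o,x)-O(1)$.

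If the geodesic from $\ell_u(t)$ to $\ell_v(t)$ has length less than $t/2$, then it stays at distance at least $3t/4-O(1)$ from $o$. For large $t$ its projection to $\Lambda$ is then at most $2/t$ times as long. This gives the lower bound.

For the last assertion, note that a bound on $d(\ell_u(t),\ell_v(t'))$ gives a bound on $|t-t'|$.
\end{proof}

\begin{lem}[Sparse Doubling Lemma]\label{doubling}
Let $X$ have an admissible end $\Lambda$. Let $P$ be a nonempty set of edges of $\Lambda$, pairwise at distance at least $10$, whose endpoints all have degree $2$. Let $\Lambda'$ be the double of $\Lambda$ along $\bigcup P$.

Then $\Lambda'$ is admissible, and every bounded subset of $X$ lies in the interior of a closed convex set $C$ such that $X\cup_CX$ has end $\Lambda'$. Outside a compact set, the frontier of $C$ consists of the rays of $X\cup_CX$ indexed by the endpoints of the edges of $P$. Every other ray of $X\cup_CX$ is a copy of a tail of the corresponding ray of $X$.
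\end{lem}

\begin{proof}
The endpoints of the edges of $P$ have degree $3$ in $\Lambda'$, and the other degrees are unchanged. An embedded cycle of $\Lambda'$ that lies in neither copy of $\Lambda$ contains, in each copy, an arc that meets $\bigcup P$ exactly at its ends. Each such arc has length at least $9$. So $\Lambda'$ is admissible.

\emph{A model curve.} Define $\psi=\min\{d_\Lambda(\cdot,\bigcup P),\pi\}$ on $\Lambda$ and put
\[ r=\frac1{1-\cos\psi}\in[\tfrac12,\infty]. \]
Since $2(\pi+1)+1<10$, the $(\pi+1)$-neighbourhoods of the edges of $P$ are disjoint trees. Hence at a vertex $v$ with $0<\psi(v)<\pi$ there is exactly one edge along which $\psi$ decreases.

For $e\notin P$, draw the polar graph of $r|_e$ in the untruncated sector of angle $|e|$. It is an arc of a parabola with focus at the apex, or an arc of the circle of radius $1/2$, or a union of two such arcs that are tangent at the vertex of the parabola. In each case it is a $C^1$ curve that curves strictly toward the apex.

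We have $-\frac1r\frac{dr}{d\psi}=\cot(\psi/2)$. So at a vertex $v\notin\bigcup P$, the angle between the inward radial direction and the curve leaving $v$ is $\pi-\psi(v)/2$ along an edge on which $\psi$ initially decreases, and it is $\psi(v)/2$ along any other edge. If $\psi(v)=\pi$, all of these angles equal $\pi/2$. Thus \emph{any two of the angles at $v$ sum to at most $\pi$.}

\emph{The set $C$.} For large $T$ and each vertex $v\notin\bigcup P$, put $x_v=\ell_v(Tr(v))$. For each edge $e=uv\notin P$ we define a \emph{cut} in $S_e$.
\begin{itemize}
\item If $u,v\notin\bigcup P$, the cut is the segment $[x_u,x_v]$.
\item If $u\in\bigcup P$, the cut is the ray from $x_v$ parallel to $\ell_u$.
\end{itemize}
Let $C$ be the union of $K$, the sectors $S_e$ with $e\in P$, and the closed part of every other sector that lies on the same side of the cut as the base. Then $C$ is closed and connected, and its frontier is the union of the cuts. For large $T$, its interior contains any prescribed bounded set.

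Let $\alpha_{v,e}$ be the angle at $x_v$ between the inward direction of $\ell_v$ and the cut in $S_e$. Suppose first that the cut is a segment. As $T\to\infty$, the angle $\alpha_{v,e}$ converges to the angle made by the chord of the model curve. By strict convexity, this is strictly smaller than the angle made by the curve itself. If the cut is a ray, then $\alpha_{v,e}=\pi-\psi(v)$, which is also strictly smaller than the model angle $\pi-\psi(v)/2$. Since $\Lambda$ is finite, for large $T$ we have
\[ \alpha_{v,e}+\alpha_{v,e'}<\pi \]
for every $v\notin\bigcup P$ and all distinct edges $e,e'$ at $v$.

Near $x_v$, the set $C$ therefore meets the plane formed by any two of the half-planes in a wedge of angle less than $\pi$. So $C$ is locally convex at $x_v$. Near any other frontier point it is a half-plane in a plane. Hence $C$ is convex and $X\cup_CX$ is $\CAT(0)$.

\emph{The end of the double.} For $e\notin P$, the part of $S_e$ beyond the cut is a sector of angle $|e|$, possibly truncated. It appears twice in the double.

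For $e=uv\in P$, the set $C$ contains $S_e$ together with half-strips along $\ell_u$ and $\ell_v$. Because $u$ and $v$ have degree $2$, these form, outside a compact set, a single truncated sector of angle $|e|$ bounded by two cuts. It appears once in the double.

Truncating all of these sectors far enough out exhibits the end $\Lambda'$, with the rays described in the statement.
\end{proof}

\subsection{Iterated doubling}

Fix $N\ge1$. Let $\Lambda_0$ be the cycle with $10N$ edges of length $1/N$, and mark every other edge. Let $X_0$ be the Euclidean cone over $\Lambda_0$. It is $\CAT(0)$ because $10>2\pi$. It has end $\Lambda_0$, it is bilipschitz to $\R^2$, and as a metric space it does not depend on $N$.

We inductively construct complexes $X_j$ with admissible ends $\Lambda_j$. The marked edges of $\Lambda_j$ form a perfect matching, and each is either \emph{free}, with both ends of degree $2$, or \emph{used}, with both ends of degree $3$. Let $f_j$ and $u_j$ be the numbers of free and used edges. We stop as soon as $u_j\ge f_j$.

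Suppose that $u_{j-1}<f_{j-1}$. Let $P_j$ be a maximal set of free edges of $\Lambda_{j-1}$ that are pairwise at distance at least $10$. Lemma~\ref{doubling} gives a convex set $C_j\subset X_{j-1}$, whose size we specify below. Let $X_j=X_{j-1}\cup_{C_j}X_{j-1}$, let $\Lambda_j$ be its end, and mark the copies of the marked edges.

Degrees are at most $3$, so maximality gives $|P_j|\ge f_{j-1}/D$ for some $D$ depending only on $N$. Also
\[ f_j=2(f_{j-1}-|P_j|),\qquad u_j=2u_{j-1}+|P_j| . \]
Thus each step either makes $f_j=0$ or increases $u_j/f_j$ by at least $1/(2D)$. So the process stops. Call the final complex $X^N$ and its end $\Lambda^N$. At least half of the vertices of $\Lambda^N$ have degree $3$.

We now specify $C_j$. Write $F_j$ for its frontier and $\pi_j\colon X_j\to X_{j-1}$ for the folding map. Given $x\in X_m$, let $x_j$ be its image in $X_j$. Say that a stage $j\le m$ is \emph{$\rho$-active} at $x$ if $d(x_{j-1},F_j)\le\rho$. Each folding map is $1$-Lipschitz and has an isometric section through any given point. So stage $j$ is $\rho$-active at $x$ exactly when $x$ lies within $\rho$ of the preimage of $F_j$ in $X_m$.

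Outside a compact set, that preimage is the union of the rays $\ell_v$, where $v$ runs over the copies of the vertices that acquired degree $3$ at stage $j$. Distinct stages give disjoint sets of vertices. By Lemma~\ref{dist}, the points of $X_m$ at which two different stages are $\rho$-active therefore form a bounded set.

Put $\rho_j=2^{2^j}$. We choose $C_j$ so large that
\begin{equation}\label{sparse}
\parbox{0.8\textwidth}{at each point of $X_{j-1}$ within $\rho_j$ of $F_j$, at most one stage $i<j$ is $\rho_j$-active.}
\end{equation}

\begin{lem}\label{growth}
There is a constant $C$, independent of $N$, such that every $1$-separated subset of a ball of radius $r\ge2$ in $X^N$ has at most $Cr^2\log r$ points.
\end{lem}

\begin{proof}
Fix $x\in X^N$, and let $p_j$ be the largest size of a $1$-separated subset of $B(x_j,r)$. Then $p_0=O(r^2)$. Since $\pi_j$ is isometric on each copy of $X_{j-1}$, we have $p_j\le2p_{j-1}$.

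If stage $j$ is not $r$-active at $x$, then the connected set $B(x_{j-1},r)$ is contained in $C_j$ or disjoint from it. In either case $B(x_j,r)$ lies in one copy of $X_{j-1}$, so $p_j\le p_{j-1}$.

It therefore suffices to bound $2^a$, where $a$ is the number of $r$-active stages. Suppose that $a>0$, and let $j$ be the last of them. If $r\le\rho_j$, then $a\le2$ by \eqref{sparse}. Otherwise $2^a\le2^j<\log_2r$.
\end{proof}

The use of girth to bound Markov type in the following proof goes back to Linial, Magen and Naor \cite{LMN}.

\begin{proof}[Proof of Theorem~\ref{C}]
Form $X$ from a copy of $\R$ by attaching one point of $X^N$ at $2^N$, for each $N\ge1$. This is a proper $\CAT(0)$ complex in which each $X^N$ is convex. An $r$-ball meets $O(\log r)$ of the $X^N$, and it meets each within an $r$-ball of $X^N$. So (1) follows from Lemma~\ref{growth}.

Let $\delta=Nd_{\Lambda^N}$ be the combinatorial metric on the vertices of $\Lambda^N$. Put $\varphi_N(v)=\ell_v(t)$ and $\lambda=t/(2N)$, where $t$ is large. By Lemma~\ref{dist},
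\[ \lambda\min\{\delta(u,v),N\}\le d\bigl(\varphi_N(u),\varphi_N(v)\bigr)\le4\lambda\,\delta(u,v). \]
If $t=t(N)$ is large enough, the union $Y$ of the images of the $\varphi_N$ is $1$-separated.

Let $(Z_i)$ be the stationary simple random walk on $\Lambda^N$. Cycles have at least $10N$ edges. So for $i<N$, at most one neighbour of $Z_i$ is closer to $Z_0$ than $Z_i$ is, and all the others are farther. The expected increment of $\delta(Z_0,Z_i)$ is thus at least $1/3$ when $Z_i$ has degree $3$, and at least $0$ otherwise. The first case has probability at least $1/2$. Hence $\E\,\delta(Z_0,Z_N)\ge N/6$.

If $Y$ has Markov type $p\ge1$ with constant $M$, then Jensen's inequality gives
\[ (\lambda N/6)^p\le M^pN(4\lambda)^p \]
for every $N$. This forces $p=1$, which proves (2). Statement (3) follows from (2) and Theorem~\ref{dlp}.
\end{proof}

\section{Expanders}\label{sec:expanders}

In this section we prove the two parts of Theorem~\ref{D}.

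\subsection{A strongly shortcut graph containing an expander}

The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a finite index subgroup $G$ of $\SL(2,\Z)$. Let $G_k$ be the kernel in $G$ of reduction modulo $3^{8k}$. For $k\ge1$, let $\Gamma_k$ be the Cayley graph of $G/G_k$ with respect to $\{a,b\}$. By Selberg's theorem, the $\Gamma_k$ form an expander \cite[Chapter~4]{Lub}.

A word of length $l$ has entries of absolute value at most $3^l$. A nontrivial element of $G_k$ has an entry of absolute value at least $3^{8k}-1$. So, as in Margulis \cite{Mar}, the girth of $\Gamma_k$ is at least $8k$. We also have $2\le[G_k:G_{k+1}]\le3^{32}$ for all $k\ge0$.

Let $\Theta$ be the graph with vertex set $\bigsqcup_{k\ge0}G/G_k$ and the following edges. The \emph{horizontal} edges are those of the $\Gamma_k$, for $k\ge1$. The \emph{vertical} edges join $gG_{k+1}$ to $gG_k$. The graph $\Theta$ has bounded degree. We call $G/G_k$ the $k$th \emph{level}. Level $0$ is a single vertex, and the vertical edges form a tree $R$ rooted there.

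Let $\Theta_k$ be the subgraph spanned by the levels at most $k$. Projecting all higher levels to level $k$ defines a $1$-Lipschitz retraction $\Theta\to\Theta_k$. So $\Theta_k$ is isometrically embedded, and Theorem~\ref{D}(1) follows from the next two lemmas.

\begin{lem}
The graphs $\Theta_k$ form an expander.
\end{lem}

\begin{proof}
Given a function $f$ on the vertices of $\Theta_k$, choose $c$ as in \eqref{cheeger} for its restriction to $\Gamma_k$. Let $\sigma_j$ be the sum of $|f-c|$ over level $j$. Let $\nu_j$ be the sum of $|f(u)-f(v)|$ over the edges between levels $j$ and $j+1$.

Each vertex has at least two children in $R$, so $2\sigma_j\le\sigma_{j+1}+\nu_j$ for $j<k$. Summing gives $\sum_{j\le k}\sigma_j\le2\sigma_k+\sum_{j<k}\nu_j$. Now apply \eqref{cheeger} to bound $\sigma_k$.
\end{proof}

\begin{lem}
The graph $\Theta$ is strongly shortcut.
\end{lem}

\begin{proof}
Let $T$ be the Cayley tree of $G$. By Theorem~\ref{hoda}, there is a $\xi\in[9/10,1)$ such that the $\xi$-almost isometric cycles of the product graph $T\times R$ have bounded length.

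Consider a $\xi$-almost isometric cycle of $\Theta$, with vertices $z_0,\dots,z_L=z_0$. Let $W$ be its number of horizontal edges, and let $h$ and $h'$ be its least and greatest levels.

\emph{Case 1: $W<8h$.} Let $g_i\in G$ be the product of the labels of the horizontal edges among the first $i$ edges. The cycle projects to a closed path of length $W$ in $\Gamma_h$. This is less than the girth, so $g_L=1$. Hence the points $(g_i,z_ig_i^{-1})$ form a cycle of length $L$ in $T\times R$. The $1$-Lipschitz map $(g,y)\mapsto yg$ sends it to the given cycle, so it is also $\xi$-almost isometric. Thus $L$ is bounded.

\emph{Case 2: $W\ge8h$.} Put $\varepsilon=(1-\xi)L+1$. Joining a vertex of level $h$ to its antipode through the root shows that
\begin{equation}\label{root}
\xi L/2\le h+h'+1/2 .
\end{equation}
Counting vertical edges gives $L-W\ge2(h'-h)$. Together these yield $W\le4h+\varepsilon$. So $4h\le\varepsilon$ and $W\le2\varepsilon$.

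Let $j=\lfloor(h+h')/2\rfloor$. From a vertex of level $h'$, follow the cycle in both directions until it first reaches level $j$, at $p$ and at $q$. Both arcs of the cycle between $p$ and $q$ have length at least $h'-h-1$. Projecting the arc that we followed to level $j$ gives $d(p,q)\le W$. By \eqref{almost},
\[ h'-h\le W+1+(1-\xi)L/2 . \]
Substituting into \eqref{root}, we obtain
\[ \xi L/2\le2h+W+1+\varepsilon/2\le3\varepsilon+1 . \]
Since $\xi\ge9/10$, this implies $L<27$.
\end{proof}

\subsection{Asymptotically $\CAT(0)$ spaces}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
Since $X$ is rough geodesic and has bounded geometry, there are $s$ and $q$ such that each ball of radius $r\ge1$ is covered by at most $q^r$ balls of radius $s$. Suppose that $K$-Lipschitz maps $f\colon V\to X$ form a weak embedding of an expander. We suppress the index of the sequence.

Let $\Phi(p)$ be the mean of $d(p,f(v))$ over $v\in V$. By \eqref{cheeger}, there is a constant $C_1$ such that
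\begin{equation}\label{conc}
\frac1{|V|}\sum_{v\in V}\bigl|d(p,f(v))-\Phi(p)\bigr|\le C_1\qquad\text{for all }p\in X.
\end{equation}
Choose $o$ with $r:=\Phi(o)\le\inf\Phi+1$. At least half of $V$ maps into $B(o,2r)$, so $r\to\infty$ along the sequence. Call $v$ \emph{good} if $|d(o,f(v))-r|\le4C_1$. At least three quarters of the vertices are good.

Fix $\delta\in(0,1)$. For good $v$, let $c(v)$ be the point at parameter $\delta r$ on a rough geodesic from $o$ to $f(v)$. When $r$ is large, these points lie in $B(o,2\delta r)$. So there are a point $p$ and a set $U$ of good vertices with $c(U)\subset B(p,s)$ and $|U|\ge\frac12q^{-2\delta r}|V|$.

By \eqref{cheeger}, neighbourhoods in $V$ grow at a uniform exponential rate until they contain half of the vertices. Hence there is a $C_2$, independent of $\delta$, such that for large $r$ the $C_2\delta r$-neighbourhood of $U$ contains half of $V$. In particular, it contains a set $U'$ of good vertices with $|U'|\ge|V|/4$.

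Let $v\in U'$, and choose $u\in U$ with $d(f(u),f(v))\le KC_2\delta r$. Then
\[ d\bigl(c(u),c(v)\bigr)\le\bigl(KC_2\delta^2+o(1)\bigr)r \]
uniformly in $u$ and $v$. Indeed, a sequence of counterexamples would give two geodesics of length $1$ with a common origin, in the asymptotic cone with basepoints $o$ and scales $r$, that violate convexity of the $\CAT(0)$ metric.

It follows that $d(p,f(v))\le(1-\delta+KC_2\delta^2+o(1))r$ for all $v\in U'$. By \eqref{conc}, the same bound holds for $\Phi(p)$. For $\delta<1/(KC_2)$ and large $r$, this contradicts $\Phi(p)\ge r-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} G.~Arzhantseva, V.~Guba and M.~Sapir, Metrics on diagram groups and uniform embeddings in a Hilbert space, \emph{Comment. Math. Helv.} 81 (2006).
\bibitem{Ball} K.~Ball, Markov chains, Riesz transforms and Lipschitz maps, \emph{Geom. Funct. Anal.} 2 (1992).
\bibitem{BCGO} M.~Blufstein, V.~Chepoi, H.~Gui and D.~Osajda, Assouad--Nagata dimension of systolic complexes with almost flat intervals, arXiv:2611.05763.
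\bibitem{BMW} J.~Bourgain, V.~Milman and H.~Wolfson, On type of metric spaces, \emph{Trans. Amer. Math. Soc.} 294 (1986).
\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CFP} J.~Cannon, W.~Floyd and W.~Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} 42 (1996).
\bibitem{CHW} C.~Cashen, N.~Hoda and D.~Woodhouse, Asymptotic cones of snowflake groups and the strong shortcut property, \emph{Algebr. Geom. Topol.} 25 (2025).
\bibitem{DLP} J.~Ding, J.~R.~Lee and Y.~Peres, Markov type and threshold embeddings, \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{DMS} M.~Durham, Y.~Minsky and A.~Sisto, Asymptotically CAT(0) spaces, $\mathcal Z$-structures, and the Farrell--Jones Conjecture, arXiv:2504.17048.
\bibitem{GRR} C.~Gartland, B.~Randrianantoanina and N.~L.~Randrianarivony, Nonlinear type and metric embeddings of lamplighter spaces, arXiv:2603.29011.
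\bibitem{Guba} V.~Guba, The Dehn function of Richard Thompson's group $F$ is quadratic, \emph{Invent. Math.} 163 (2006).
\bibitem{H22} N.~Hoda, Shortcut graphs and groups, \emph{Trans. Amer. Math. Soc.} 375 (2022).
\bibitem{H24} N.~Hoda, Strongly shortcut spaces, \emph{Algebr. Geom. Topol.} 24 (2024).
\bibitem{HR} N.~Hoda and T.~Riley, Strong shortcuts, generating sets, and isometric circles in asymptotic cones, arXiv:2410.21482.
\bibitem{JS} R.~C.~James and J.~J.~Sch\"affer, Super-reflexivity and the girth of spheres, \emph{Israel J. Math.} 11 (1972).
\bibitem{JL} M.~J{\o}rgensen and U.~Lang, Geodesic spaces of low Nagata dimension, arXiv:2004.10576.
\bibitem{Kar} A.~Kar, Asymptotically CAT(0) groups, \emph{Publ. Mat.} 55 (2011).
\bibitem{Kondo} T.~Kondo, CAT(0) spaces and expanders, \emph{Math. Z.} 271 (2012).
\bibitem{LS} U.~Lang and T.~Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, \emph{Int. Math. Res. Not.} (2005).
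\bibitem{LMN} N.~Linial, A.~Magen and A.~Naor, Girth and Euclidean distortion, \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{Lub} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.
\bibitem{Mar} G.~Margulis, Explicit constructions of graphs without short cycles and low density codes, \emph{Combinatorica} 2 (1982).
\bibitem{Pap96} P.~Papasoglu, On the asymptotic cone of groups satisfying a quadratic isoperimetric inequality, \emph{J. Differential Geom.} 44 (1996).
\bibitem{Pap23} P.~Papasoglu, Polynomial growth and asymptotic dimension, arXiv:2107.01972.
\bibitem{WD} A.~J.~Wilkie and L.~van den Dries, An effective bound for groups of linear growth, \emph{Arch. Math.} 42 (1984).
\end{thebibliography}

\end{document}
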